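# Smooth Derivations of Type I C\*-Dynamical Systems Are Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an arbitrary Lie group act on an arbitrary C\*-algebra of type I. We show that every \*-derivation from the smooth vectors to the once differentiable vectors is closable, and that its closure generates a one-parameter group of automorphisms. For commutative algebras this completes the answer to a question of Bratteli which Rieffel answered in part. It follows that, for quantizations of such systems, convergence of the equations of motion on smooth observables implies convergence of the dynamics. We also show that the corresponding statement for dissipations is false, already on the circle.

## Introduction

Let $\alpha$ be an action of a Lie group $G$ on a C\*-algebra $A$. The algebra $A^\infty$ of smooth vectors plays the role of the smooth functions, and its \*-derivations play the role of vector fields. Does every such vector field have a unique flow, defined for all time? This generator problem is a central theme of Bratteli's lecture notes [B]. Rieffel met it in [R2], where the classical flow must be constructed before it can be compared with the quantum flows. Our purpose is to solve the problem for all Lie groups and all C\*-algebras of type I.

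For commutative $A$ the answer was known to be affirmative when $G$ is $\mathbb R$ or is compact [BDGR], and when the action is locally free (theorem 2.4.26 of [B]). Question 2.4.29 of [B] concerns the removal of local freeness. Rieffel removed it for vector fields $\sum\lambda_jX_j$ whose coefficients are bounded together with all their derivatives, using Robinson's theorem on Lipschitz operators [Rs]. For non-commutative algebras there are results for derivations commuting with a compact group [GJ], for flows on simple algebras [K], and for non-commutative tori [BEJ]. As far as we know, the case of a general Lie group has remained open even for commutative $A$.

The difficulty is that a derivation of $A^\infty$ need not satisfy any global Lipschitz estimate. Its coefficients can blow up where orbits collapse, and its flow need not preserve differentiability. When $A$ is not commutative, the derivation also involves unbounded Hamiltonians in the irreducible representations, and the spectrum need not be Hausdorff.

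We therefore never construct the global flow directly. We construct local flows on an open invariant part of the spectrum, which may be small. These show that if a Hermitian functional annihilates the range of $1+\delta$, then on that part so does its positive part. A smooth approximate identity then forces the functional to vanish on an invariant ideal, and we pass to the quotient.

Several ingredients are borrowed. The automatic continuity argument comes from Ringrose and Longo [Ri, L]. Lemma 3.8 is a local version of Robinson's commutator argument. The cutoffs go back to Gaffney [G], and passing to the positive part is the renormalization idea of DiPerna and Lions [DL].

Section 1 states the results, section 2 applies them to the classical limit, and sections 3 and 4 contain the proofs. The appendix gives the counterexample for dissipations. We do not settle the generator problem for algebras which are not of type I.

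## 1. The flows

Let $\alpha$ be a strongly continuous action of a Lie group $G$ on a C\*-algebra $A$. Neither a unit nor separability is assumed. Fix a basis $X_1,\dots,X_d$ of the Lie algebra, and write $Xa$ for the derivative of $\alpha_{\exp tX}(a)$ at $t=0$. Let $A^m$ consist of the elements whose orbit maps are of class $C^m$. Its norm $\|a\|_m$ is the sum of the norms $\|X_{j_1}\cdots X_{j_k}a\|$ with $0\le k\le m$.

The Fréchet \*-algebra $A^\infty=\bigcap A^m$ is dense in $A$, and its unitization is closed under inversion. If $y\in A^\infty$ is self-adjoint and $F$ is a smooth function with $F(0)=0$, then $F(y)\in A^\infty$. Moreover $\|F(y)\|_m$ is bounded in terms of $F$ and $\|y\|_m$.

A \*-derivation $T$, defined on a dense \*-subalgebra $\mathcal D$ of a C\*-algebra, is a *pregenerator* if it is closable and its closure generates a strongly continuous one-parameter group of \*-automorphisms. By the Lumer–Phillips theorem (see sections 3.1 and 3.2 of [BR]), this holds exactly when

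$$\|(s-T)x\|\ge |s|\,\|x\|\qquad(s\in\mathbb R,\ x\in\mathcal D)\tag{D}$$

and $(s-T)\mathcal D$ is dense for one positive and one negative $s$. The range is then dense for all $s\neq0$. If $T$ is a pregenerator and $h$ is a skew-adjoint multiplier, then $T+[h,\cdot\,]$ is a pregenerator.

Our main result is:

**1.1 THEOREM.** *Let $\alpha$ be a strongly continuous action of a Lie group on a C\*-algebra $A$ of type I. Then every \*-derivation $\delta:A^\infty\to A^1$ is a pregenerator. The group which it generates carries each $\alpha$-invariant closed ideal into itself.*

The theorem rests on a local statement. Let $\hat A$ be the spectrum of $A$, on which $G$ acts continuously. For an open set $O\subset\hat A$ let $J_O$ be the closed ideal with spectrum $O$. By the Dauns–Hofmann theorem, the bounded continuous functions on $O$ act as central multipliers of $J_O$.

**1.2 THEOREM.** *Let $A,\alpha,\delta$ be as in Theorem 1.1, with $A\ne0$. There is a non-empty open invariant set $\Omega\subset\hat A$ with the following property. For each $z\in\Omega$ there are open neighborhoods $V\subset W$ of $z$ with $W$ Hausdorff, real functions $\chi,\kappa\in C_c(W)$, and a \*-ideal $\mathcal D$ of $A^\infty$ which is dense in $J_W$, such that:*

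*(a) $\chi=1$ and $\kappa=0$ on $V$;*

*(b) $\delta(\mathcal D)\subset J_W$, $\chi\mathcal D\subset\mathcal D$, and $\delta(\chi x)=\chi\delta(x)+\kappa x$ for $x\in\mathcal D$;*

*(c) $\chi\delta$, with domain $\mathcal D$, is a pregenerator on $J_W$.*

We prove Theorem 1.2 in section 3, and deduce Theorem 1.1 in section 4. Two examples show what can and cannot be expected.

**1.3 Example.** Let $A$ be the $c_0$-sum of copies of $C(\mathbb T)$ indexed by $k\ge1$, and let $\mathbb R$ rotate the $k$-th circle with speed $k$. Then $(f_k)\in A^\infty$ exactly when $\|f_k\|\to0$ and each derivative of $f_k$ decreases faster than every power of $k$. Thus $(\delta f)_k=k^3\sin\theta\,f_k'$ defines a \*-derivation of $A^\infty$. Its coefficient relative to the generator of the action is $k^2\sin\theta$, which is unbounded. Its flow stretches the $k$-th circle at $\theta=0$ by $e^{k^3t}$. So for every $t>0$ the flow carries the smooth vector $(e^{-k}\sin\theta)$ out of $A^1$.

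**1.4 Example.** The target $A^1$ cannot be replaced by $A$. On $C(\mathbb T)$ take $\delta f=|\sin(\theta/2)|^{1/2}f'$. Evaluation at $0$ annihilates the range of $\delta$, so a flow generated by its closure would fix $0$. But the neighboring integral curves reach $0$ in finite time.

## 2. The classical limit

The proof of the classical limit in [R2] depends on the classical flow preserving smoothness. Example 1.3 shows that this fails in our generality. Theorem 1.1 says that $A^\infty$ is nevertheless a core, and this is enough.

Let $\hbar$ range over a set of positive numbers accumulating at $0$. Suppose given C\*-algebras $A_\hbar$ and linear maps $Q_\hbar:A^\infty\to A_\hbar$ such that $\|Q_\hbar a\|\to\|a\|$ for each $a$. Let $\beta^\hbar$ be a strongly continuous one-parameter group of automorphisms of $A_\hbar$ whose generator $\delta_\hbar$ is defined on $Q_\hbar(A^\infty)$.

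**2.1 THEOREM.** *Let $A$ be of type I, and let $\delta$ be a \*-derivation of $A^\infty$ into itself such that*

$$\|\delta_\hbar Q_\hbar a-Q_\hbar\delta a\|\to0\qquad(a\in A^\infty).$$

*Let $\beta$ be the group generated by $\delta$. Then for all $a,b\in A^\infty$,*

$$\|\beta^\hbar_tQ_\hbar a-Q_\hbar b\|\to\|\beta_ta-b\|,$$

*uniformly for $t$ in bounded intervals.*

When $\beta_ta$ is smooth we may take $b=\beta_ta$. In general $b$ can be taken as close to $\beta_ta$ as we wish.

*Proof.* This is the Trotter–Kato argument. Fix $T,\varepsilon>0$, and choose $a'$ in the domain of $\bar\delta^{\,2}$ with $\|a-a'\|<\varepsilon$. The path $s\mapsto\beta_sa'$ is $C^1$ for the graph norm of $\bar\delta$, and $A^\infty$ is dense for that norm. So there is a polynomial $x(s)$ with coefficients in $A^\infty$ such that

$$\|x(s)-\beta_sa\|<2\varepsilon,\qquad\|x'(s)-\delta x(s)\|<\varepsilon\qquad(|s|\le T).$$

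The assumed limits are uniform on bounded subsets of finite-dimensional subspaces of $A^\infty$. Hence the derivative of $s\mapsto\beta^\hbar_{t-s}Q_\hbar x(s)$ has norm at most $\varepsilon+o(1)$, and

$$\|\beta^\hbar_tQ_\hbar x(0)-Q_\hbar x(t)\|\le T\varepsilon+o(1)\qquad(|t|\le T).$$

The two norms in the statement therefore differ by at most $(T+4)\varepsilon+o(1)$. ∎

In the setting of [R2], the hypothesis on the generators is supplied by theorem 9.3 of [R1]. Theorem 2.1 allows any Lie group and any algebra of type I, and needs no prior information about the classical flow. It does not address Hamiltonians whose Poisson bracket fails to be a derivation.

## 3. The proof of Theorem 1.2

Let $|g|$ be the distance from $g$ to the identity for a left-invariant Riemannian metric, and let $B_\eta=\{|g|<\eta\}$. Write $\alpha(w)=\int w(g)\alpha_g\,dg$. For small $\eta$ choose smooth probability densities $w_\eta$, supported in $B_\eta$, such that

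$$\|\alpha(w_\eta)a\|_m\le C_m\eta^{-m}\|a\|,\qquad\|\alpha(w_\eta)a-a\|_m\le C_m\eta\|a\|_{m+1}.$$

These estimates show that a bounded net in $A^\infty$ which tends to $0$ in norm tends to $0$ in $A^\infty$.

The first three lemmas do not use the type I hypothesis.

**3.1 LEMMA.** *Let $J$ be a closed ideal of $A$, not necessarily invariant.*

*(a) $A^\infty\cap J$ is dense in $J$.*

*(b) Let $\mathcal I$ be an ideal of $A^\infty$ with closure $J$. If $y\in A^\infty\cap J$ is self-adjoint and $F$ is smooth and vanishes near $0$, then $F(y)\in\mathcal I$.*

*Proof.* (a) Approximate a self-adjoint $b\in J$ within $\varepsilon$ by a self-adjoint $y\in A^\infty$. Choose a smooth $F$ vanishing on $[-\varepsilon,\varepsilon]$ with $|F(t)-t|\le2\varepsilon$. Then $F(y)$ vanishes in $A/J$, and lies within $3\varepsilon$ of $b$.

(b) Choose a smooth $F_1$ with $F_1(0)=0$ and $FF_1=F$, and choose $x\in\mathcal I$ with $\|F_1(y)-x\|<1$. Then $v=1-F_1(y)+x$ is invertible in the unitization of $A^\infty$, and $F(y)=F(y)xv^{-1}$. ∎

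**3.2 LEMMA.** *There are $n\ge1$ and $C$ such that $\|\delta a\|\le C\|a\|_n$ for all $a\in A^\infty$.*

*Proof.* Let $S$ be the set of norm limits of sequences $\delta a_i$ with $a_i\to0$ in $A^\infty$. By Leibniz' rule $S$ is a closed ideal of $A$. By the closed graph theorem it suffices to show that $S=0$.

Suppose that $S\cap A^\infty$ contains non-zero self-adjoint elements $b_1,b_2,\dots$ with $b_kb_l=0$ for $k\neq l$. Since $b_k\in S$ and $b_k^3\ne0$, the map $a\mapsto\delta(b_k^2a)$ is discontinuous. So we can choose $a_k$ with

$$\|b_ka_k\|_k\le2^{-k},\qquad\|\delta(b_k^2a_k)\|>\|\delta b_k\|+k\|b_k\|.$$

Set $a=\sum b_ka_k\in A^\infty$. Then $\|a\|\le1$ and $b_ka=b_k^2a_k$. Leibniz' rule gives $\|\delta a\|>k$ for all $k$, which is impossible.

It follows that every self-adjoint element of $S\cap A^\infty$ has finite spectrum, and that $S\cap A^\infty$ has no strictly decreasing sequence of projections. If $S\ne0$, then by Lemma 3.1(a) there is a minimal non-zero projection $q$ in $S\cap A^\infty$, and $qA^\infty q=\mathbb Cq$. Choose $a_i\to0$ with $\delta a_i\to q$. Then $\delta(qa_iq)\to q$ by Leibniz' rule. But $qa_iq=c_iq$ with scalars $c_i\to0$, a contradiction. ∎

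**3.3 LEMMA.** *Let $O,O'\subset\hat A$ be open, with $N^2O\subset O'$ for some symmetric open neighborhood $N$ of the identity. Let $\mathcal I$ be an ideal of $A^\infty$ with closure $J_{O'}$. Then there are nets $(e_i)$, $(e_i')$ of positive contractions in $\mathcal I$, with $e_i'e_i=e_i$, such that:*

*(a) $e_ib\to b$ for $b\in J_O$, and $e_ix\to x$ in $A^\infty$ for $x\in A^\infty\cap J_O$;*

*(b) $(e_i)$ is bounded in $A^\infty$, so $(\delta e_i)$ is bounded in norm;*

*(c) $\delta(e_i)b\to0$ for $b\in J_O$.*

*Proof.* Let $(u_i)$ be an approximate identity of positive contractions for $J_{NO}$. Let $w$ be a smooth probability density with compact support in $N$, and set $y_i=\alpha(w)u_i$. Then $(y_i)$ lies in $J_{O'}$, is bounded in $A^\infty$, and satisfies $y_ib\to b$ for $b\in J_O$.

Choose smooth functions $F,F_1$ with values in $[0,1]$, vanishing near $0$, with $F(1)=1$ and $F_1F=F$. Set $e_i=F(y_i)$ and $e_i'=F_1(y_i)$. These lie in $\mathcal I$ by Lemma 3.1(b). Statement (b) and the first part of (a) follow from the functional calculus. The second part of (a) holds because $(e_ix-x)$ is bounded in $A^\infty$.

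Let $x$ be a product of two elements of $A^\infty\cap J_O$. Then $\delta x\in J_O$, and by Lemma 3.2

$$\delta(e_i)x=\delta(e_ix)-e_i\delta x\to0.$$

Such products span a dense subspace of $J_O$, so (c) follows. ∎

Every $\theta\in J_O^*$ is a norm limit of functionals $\theta(u\,\cdot\,)$, and of functionals $\theta(\,\cdot\,u)$, with $u\in J_O$. So (b), (c) and their adjoints give

$$\|\theta(\delta(e_i)\,\cdot\,)\|\to0,\qquad\|\theta(\,\cdot\,\delta(e_i))\|\to0.\tag{3.4}$$

**Frames.** Choose an irreducible representation $\pi_z$ on $H_z$ for each $z\in\hat A$. We view $A$ inside $\mathfrak M=\prod_zB(H_z)$, writing $a(z)=\pi_z(a)$. As $\mathfrak M$ is the atomic part of $A^{**}$, each $\alpha_g$ extends to it. On its center $\ell^\infty(\hat A)$ we have $(\alpha_gf)(z)=f(g^{-1}z)$. This action on $\mathfrak M$ is not continuous, but we can still speak of its $C^m$ vectors, and these form an algebra.

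Suppose that $y\in A^m$ has rank at most one at every $z$. Then the function $\operatorname{Tr}y$ is a $C^m$ vector. Indeed, the derivatives of $y$ and their difference quotients have ranks bounded in terms of the order, and on operators of bounded rank the trace is controlled by the norm.

By a *frame* we mean a pair $(U,p)$ with the following properties. The set $U\subset\hat A$ is open, the element $p\in A^\infty$ is positive and has rank at most one everywhere, and $p(z)$ is a non-zero projection for $z\in U$. The hereditary subalgebra $\overline{pAp}$ is then commutative. Its spectrum is the open set where $p\ne0$, and its Gelfand transform is the trace. So $U$ is locally compact and Hausdorff. For $a\in A$ the function $\hat a=\operatorname{Tr}(pap)$ is continuous on $U$, and $pap=\hat ap$ there.

Let $C_c^m(U)$ consist of the functions in $C_c(U)$ which, extended by zero, are $C^m$ vectors. Small translates of a compact subset of $U$ remain in $U$. Hence every function in $C_c(U)$ is a continuous vector, the derivatives of functions in $C_c^m(U)$ lie in $C_c(U)$, and smoothing gives bump functions in $C_c^\infty(U)$. If $f\in C^m_c(U)$ and $a\in A^m\cap J_U$, then $fp$ and $fa$ lie in $J_U$ and are $C^m$ vectors, so they lie in $A^m$. Also $\|fp\|_m\le C_m\|f\|_m$.

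For $z\in U$ let $r(z)$ be the dimension of the space

$$\{(X_1f(z),\dots,X_df(z)):f\in C_c^\infty(U)\text{ real}\}.$$

Let $\Omega$ be the union of the sets $U$, over all frames $(U,p)$ on which $r$ is constant.

**3.5 LEMMA.** *The set $\Omega$ is open, invariant and non-empty.*

*Proof.* A translate of a frame is a frame, and translation preserves $r$. So $\Omega$ is open and invariant.

Since $A$ is of type I and non-zero, it contains a positive $x$ of norm one which has rank at most one everywhere (see section 6.1 of [P]). Choose a self-adjoint $y\in A^\infty$ with $\|x-y\|<1/4$. For every $z$, the spectral projection of $y(z)$ for $(1/4,\infty)$ has rank at most one. Let $F\ge0$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Then $p=F(y)$ gives a frame on the non-empty open set where $\|y_+(z)\|>1/2$. The function $r$ is lower semicontinuous and takes finitely many values. So the subset on which it is largest is open and non-empty. ∎

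The next lemma shows that near a point of $\Omega$ the derivation moves points of the spectrum only along orbits.

**3.6 LEMMA.** *For each $z_0\in\Omega$ there are a frame $(U,p)$ with $z_0\in U$, and real $C^1$ vectors $\lambda_1,\dots,\lambda_d\in\ell^\infty(\hat A)$ which are continuous on $U$, such that the \*-derivation*

$$\gamma=\delta-\sum_j\lambda_jX_j:A^\infty\to\mathfrak M$$

*satisfies $p\,\gamma(pap)\,p=0$ on $U$ for all $a\in A^\infty$.*

*Proof.* Start with a frame $(U_0,p)$ around $z_0$ on which $r$ is constant. For $f\in C_c^\infty(U_0)$ set $Df=\operatorname{Tr}(p\,\delta(fp)\,p)$. Since $(fp)(f'p)=ff'p$, the map $D$ is a real derivation, and so it does not increase supports. It takes values in $C_c^1(U_0)$, because $\delta$ takes values in $A^1$. By Lemma 3.2, $\|Df\|\le C\|f\|_n$.

We first claim that $Df(z)=0$ whenever $z\in U_0$ and $g\mapsto f(gz)$ vanishes at the identity together with its derivatives of order at most $n$. By Taylor's formula, the derivatives of $f$ of order $k\le n$ are bounded by $C\eta^{n+1-k}$ on $\overline{B_{3\eta}}\,z$. By compactness they are bounded by $2C\eta^{n+1-k}$ on $B_{3\eta}O$, for some neighborhood $O$ of $z$ depending on $\eta$.

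Choose $u\in C_c(U_0)$ with $0\le u\le1$, supported in $B_{2\eta}O$ and equal to $1$ on $B_\eta O_1$ for a smaller neighborhood $O_1$ of $z$. The function $\psi=\alpha(w_\eta)u$ equals $1$ near $z$, is supported in $B_{3\eta}O$, and satisfies $\|\psi\|_k\le C_k\eta^{-k}$. Thus $\|\psi f\|_n=O(\eta)$. Since $Df(z)=D(\psi f)(z)$, the claim follows.

Now choose real $f_1,\dots,f_r\in C_c^\infty(U_0)$ such that some $r\times r$ minor of $(X_jf_l)$ is non-zero at $z_0$. By Cramer's rule and multiplication by a bump function, there are real $\lambda_j\in C_c^1(U_0)$ and an open neighborhood $U$ of $z_0$ on which this minor is non-zero and

$$Df_l=\sum_j\lambda_jX_jf_l\qquad(1\le l\le r).$$

If $r=0$ we take $\lambda_j=0$.

Fix $z\in U$ and a real $f\in C_c^\infty(U_0)$. The map $g\mapsto(f_1(gz),\dots,f_r(gz))$ is a submersion near the identity. Because $r$ is constant, the differential of $g\mapsto f(gz)$ lies there in the span of the differentials of its components. Hence

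$$f(gz)=F(f_1(gz),\dots,f_r(gz))$$

near the identity, for some smooth $F$. Let $P$ be the Taylor polynomial of $F$ of degree $n$ at $(f_1(z),\dots,f_r(z))$. The claim applies to $f-P(f_1,\dots,f_r)$, with the constant term multiplied by a bump function equal to $1$ near $z$. By Leibniz' rule we conclude that

$$Df=\sum_j\lambda_jX_jf\quad\text{on }U.$$

Differentiating $p^2=p$ on $U$ gives $p(X_jp)p=0$ there. So the last identity says that $p\,\gamma(fp)\,p=0$ on $U$.

Finally let $a\in A^\infty$ and $z\in U$. Set $f=\psi\hat a$, where $\psi\in C_c^\infty(U)$ equals $1$ near $z$. Then $y=pap-fp$ vanishes near $z$, so $(\psi'p)y=0$ for a bump function $\psi'$ with $\psi'(z)=1$. Applying $\gamma$ and evaluating at $z$ gives $(p\gamma(y))(z)=0$. Thus $p\gamma(pap)p$ and $p\gamma(fp)p$ agree at $z$. ∎

Fix $U$, $p$, $\lambda_j$ and $\gamma$ as in this lemma. For open $O\subset U$ let $\mathcal D_O$ be the linear span of the elements $b(\psi p)c$ with $b,c\in A^\infty$ and $\psi\in C_c^\infty(O)$. It is a \*-ideal of $A^\infty$ with closure $J_O$. Each $\psi p$ is a product of two elements of $\mathcal D_O$, so $\delta$, the $X_j$ and $\gamma$ carry $\mathcal D_O$ into $J_O$.

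We next show that $\gamma$ is the commutator with a possibly unbounded operator on the fibers.

**3.7 LEMMA.** *(a) $\gamma(\chi x)=\chi\gamma(x)$ for $\chi\in C_c^\infty(U)$ and $x\in\mathcal D_U$.*

*(b) Let $e,e'\in\mathcal D_U$ be self-adjoint, with $e'e=e$. Then there is a skew-adjoint $h\in J_U$ such that for all $a\in A^\infty$,*

$$e\,\gamma(a)\,e=e[h,a]e,\qquad\gamma(eae)=[h,eae].$$

*Proof.* We define $H:\mathcal D_U\to J_U$ by

$$H\big(b(\psi p)c\big)=\gamma(bp)(\psi p)c.$$

For $x=b(\psi p)c$ and $y=b'(\psi'p)c'$ we have, by Lemma 3.6,

$$(Hx)^*y+x^*Hy=\bar\psi\psi'\,c^*p\,\gamma(pb^*b'p)\,pc'=0.$$

This identity extends to finite sums. If such a sum represents $x=0$, the identity gives $(Hx)^*\mathcal D_U=0$, and so $Hx=0$. Hence $H$ is well defined. From the definition,

$$H(xa)=(Hx)a,\qquad H(ax)=\gamma(a)x+aHx,\qquad H(\chi x)=\chi Hx.$$

For $x,y\in\mathcal D_U$ we get $\gamma(x)y=H(xy)-xHy=(Hx)y+(Hx^*)^*y$. Therefore

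$$\gamma(x)=Hx+(Hx^*)^*,$$

and (a) follows.

For (b) set $h=He'-(He')^*-e'He'$. This is skew-adjoint, since $(He')^*e'=-e'He'$. Also

$$he=He+e'He-e'He=He.$$

Consequently

$$e\gamma(a)e=eH(ae)-eaHe=-(he)^*ae-eahe=e[h,a]e.$$

For $x=eae$ we have $Hx=hx$ and $Hx^*=hx^*$, so $\gamma(x)=[h,x]$. ∎

Let $W$ be an open neighborhood of $z_0$ contained in a compact subset of $U$. Let $\mathcal S$ be the \*-algebra of elements of $A^\infty$ which vanish outside a compact subset of $W$. It contains $\mathcal D_W$, and is dense in $J_W$.

**3.8 LEMMA.** *Let $\mu_1,\dots,\mu_d\in C_c^1(W)$ be real. Then $\delta_1=\sum\mu_jX_j$, with domain $\mathcal S$, is a pregenerator on $J_W$.*

*Proof.* Each $\mu_j$ is a difference of non-negative functions in $C_c^1(W)$. So we can write $\delta_1=\sum_k\rho_kY_k$, with $0\le\rho_k\in C_c^1(W)$ and each $Y_k$ equal to some $\pm X_j$. For $0<\varepsilon\le1$ define a bounded operator on $\mathfrak M$ by

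$$L_\varepsilon=\varepsilon^{-1}\sum_k\rho_k(\alpha_{\exp\varepsilon Y_k}-1).$$

Put $\rho=\sum\rho_k$. If $s>0$ and $b=(s-L_\varepsilon)a$, then

$$\big(s+\rho(z)/\varepsilon\big)\|a(z)\|\le\|b\|+\rho(z)\|a\|/\varepsilon.$$

Choosing $z$ so that $\|a(z)\|$ approaches $\|a\|$, we get $s\|a\|\le\|(s-L_\varepsilon)a\|$. On $\mathcal S$ we may let $\varepsilon\to0$, and this gives (D) for $\delta_1$ and $s>0$.

We have

$$\alpha_gL_\varepsilon\alpha_g^{-1}=\varepsilon^{-1}\sum_k\alpha_g(\rho_k)\big(\alpha_{\exp(\varepsilon\operatorname{Ad}_gY_k)}-1\big).$$

Now $\|\alpha_g\rho_k-\rho_k\|\le C|g|$, and $\|(\alpha_{\exp\varepsilon Y}-\alpha_{\exp\varepsilon Y'})a\|\le C\varepsilon|Y-Y'|\,\|a\|_1$ for $Y,Y'$ in a bounded set. Hence for $g$ near the identity and $a\in A^1$,

$$\|\alpha_gL_\varepsilon a-L_\varepsilon\alpha_ga\|\le C|g|\,\|a\|_1,\tag{3.9}$$

with $C$ independent of $\varepsilon$. Differentiating at the identity gives $\|X_jL_\varepsilon a-L_\varepsilon X_ja\|\le C\|a\|_1$. Applying the dissipative estimate to $a$ and to each $X_ja$, we find a constant $C_0$, independent of $\varepsilon$, such that

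$$(s-C_0)\|a\|_1\le\|(s-L_\varepsilon)a\|_1\qquad(s>C_0).$$

Fix $b\in\mathcal S$. Choose an open set $W'$, contained in a compact subset of $W$, outside which $b$ and the $\rho_k$ vanish. For small $\varepsilon$ the translates occurring in $L_\varepsilon$ carry $J_{W'}$ into $J_U$. So $L_\varepsilon$ is a bounded operator on the Banach space $A^1\cap J_{W'}$. Boundary points of its spectrum are approximate eigenvalues, so by the last estimate every $s>C_0$ lies in its resolvent set.

Take $s=C_0+1$ and $a=(s-L_\varepsilon)^{-1}b$, so that $\|a\|_1\le\|b\|_1$. For small $\eta$ the element $a_\eta=\alpha(w_\eta)a$ lies in $\mathcal S$, and

$$(s-\delta_1)a_\eta-b=\big(\alpha(w_\eta)b-b\big)+\big(\alpha(w_\eta)L_\varepsilon a-L_\varepsilon\alpha(w_\eta)a\big)+(L_\varepsilon-\delta_1)a_\eta.$$

The first two terms have norm at most $C\eta\|b\|_1$, the second by (3.9). The third has norm at most $C\varepsilon\|a_\eta\|_2\le C'\varepsilon\eta^{-2}\|b\|_1$. Choosing first $\eta$ and then $\varepsilon$, we see that $(s-\delta_1)\mathcal S$ is dense. The same arguments apply to $-\delta_1$. ∎

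**3.10 Conclusion of the proof of Theorem 1.2.** Choose a real $\chi\in C_c^\infty(W)$ equal to $1$ on an open neighborhood $V$ of $z_0$. Set

$$\mathcal D=\mathcal D_W,\qquad\kappa=\sum_j\lambda_jX_j\chi,\qquad\delta_1=\sum_j\chi\lambda_jX_j.$$

Statement (a) is clear, and (b) follows from Lemma 3.7(a).

For (c), apply Lemma 3.3 with $O=W$, $O'=U$ and $\mathcal I=\mathcal D_U$. Let $h_i$ be given by Lemma 3.7(b) for the pair $e_i,e_i'$. By Lemma 3.8, the operator

$$T_i=\delta_1+[\chi h_i,\cdot\,],$$

with domain $\mathcal S$, is a pregenerator on $J_W$. If $a\in\mathcal S$, then $e_iae_i\in\mathcal D$, since $a=\psi a$ for some $\psi\in C_c^\infty(W)$. Lemma 3.7(b) gives two formulas for the derivative of this element:

$$\chi\delta(e_iae_i)=T_i(e_iae_i),$$

$$\chi\delta(e_iae_i)=e_iT_i(a)e_i+\chi\delta(e_i)ae_i+\chi e_ia\delta(e_i).$$

By the first formula, $\chi\delta$ satisfies (D) on the elements $e_ixe_i$ with $x\in\mathcal D$. These tend to $x$ in $A^\infty$, so (D) holds on $\mathcal D$.

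Now let $s=\pm1$, and let $\theta\in J_W^*$ annihilate $(s-\chi\delta)\mathcal D$. By the second formula and (3.4), there are numbers $\varepsilon_i\to0$ such that for all $a\in\mathcal S$,

$$\big|\theta\big(e_i((s-T_i)a)e_i\big)\big|\le\varepsilon_i\|a\|\le\varepsilon_i\|(s-T_i)a\|.$$

Since $(s-T_i)\mathcal S$ is dense, $\|\theta(e_i\cdot e_i)\|\le\varepsilon_i$. But $\theta(e_i\cdot e_i)\to\theta$ pointwise, so $\theta=0$. Thus $\chi\delta$ is a pregenerator. ∎

## 4. The proof of Theorem 1.1

The set $\Omega$ need not be all of $\hat A$. We reach the rest of the spectrum by passing to quotients, which are again of type I.

**4.1 LEMMA.** *Let $K$ be an invariant closed ideal of $A$. Then $\delta(A^\infty\cap K)\subset K$, and $\delta$ induces a \*-derivation $(A/K)^\infty\to(A/K)^1$.*

*Proof.* Apply Lemma 3.3 with $O=O'$ the spectrum of $K$. For $x\in A^\infty\cap K$ we have $\delta x=\lim\delta(e_ix)$, and $\delta(e_ix)\in K$ by Leibniz' rule.

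By the Dixmier–Malliavin theorem [DM], every smooth vector in a Banach representation of $G$ is a finite sum of vectors $\alpha(w)b$ with $w\in C_c^\infty(G)$. So $A^\infty$ maps onto $(A/K)^\infty$, and the second assertion follows. ∎

**4.2 LEMMA.** *The derivation $\delta$ satisfies (D).*

*Proof.* Let $0\ne a\in A^\infty$, and set $b=a^*a$. Choose a pure state $\omega$ with $\omega(b)=\|b\|$. It suffices to show that $\omega(\delta b)=0$. For then $\operatorname{Re}\omega(a^*\delta a)=0$, and

$$|s|\,\|a\|^2=|\operatorname{Re}\omega(a^*(s-\delta)a)|\le\|a\|\,\|(s-\delta)a\|.$$

Let $z\in\hat A$ be the class of $\omega$. By Lemma 4.1 we may divide by the invariant ideal $\bigcap_g\ker\pi_{gz}$. So we may assume that the orbit of $z$ is dense. It then meets the open invariant set $\Omega$, and hence $z\in\Omega$.

Take $W,\chi,\mathcal D$ from Theorem 1.2 at $z$. Let $T$ be the closure of $\chi\delta$ on $\mathcal D$, and let $\beta$ be the group it generates. Extend $\beta$ and $\omega$ from $J_W$ to its multiplier algebra. For $x\in\mathcal D$, and so for all $x$ in the domain of $T$, the element $bx$ is in that domain and

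$$T(bx)=\chi\delta(b)x+bTx.$$

Differentiating $\beta_t(b)x=\beta_t(b\,\beta_{-t}x)$, we find that

$$\beta_t(b)=b+\int_0^t\beta_s(\chi\delta b)\,ds,$$

where the integral converges strictly. Thus $t\mapsto\omega(\beta_tb)$ is differentiable, with derivative $\chi(z)\omega(\delta b)=\omega(\delta b)$ at $0$. This function is at most $\|b\|$, and equals $\|b\|$ at $0$. So the derivative vanishes. ∎

**4.3 LEMMA.** *Let $A\neq 0$, and let $\varphi$ be a bounded Hermitian functional on $A$ which annihilates $(1+\delta)A^\infty$. Then $\varphi$ vanishes on $J_\Omega$.*

*Proof.* Let $\varphi=\varphi_+-\varphi_-$ be the Jordan decomposition. It restricts to the Jordan decomposition on every closed ideal.

Fix $z\in\Omega$, take $V,W,\chi,\kappa,\mathcal D$ from Theorem 1.2, and let $\beta$ be the group generated by $\chi\delta$. Set $m=\chi+\kappa\in C_c(W)$. For $x\in\mathcal D$,

$$\varphi(mx+\chi\delta x)=\varphi\big((1+\delta)(\chi x)\big)=0.$$

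The closure of $m+\chi\delta$ generates the group

$$T_t=c_t\beta_t,\qquad c_t=\exp\int_0^t\beta_s(m)\,ds,$$

on $J_W$. Since $\mathcal D$ is a core, $\varphi\circ T_t=\varphi$ on $J_W$.

Each $c_t$ is a positive invertible central multiplier. So $\varphi_+\circ T_t$ and $\varphi_-\circ T_t$ are positive functionals with orthogonal supports. By the uniqueness of the Jordan decomposition, $\varphi_\pm\circ T_t=\varphi_\pm$ on $J_W$. Differentiating at $t=0$, we obtain

$$\varphi_\pm(mx+\chi\delta x)=0\qquad(x\in\mathcal D).$$

If $x\in\mathcal D\cap J_V$, then $\chi x=x$ and $\kappa x=0$. So $mx=x$, and $\chi\delta x=\delta x$ by Theorem 1.2(b). Therefore

$$\varphi_\pm(x+\delta x)=0\tag{4.4}$$

for $x\in\mathcal D\cap J_V$. This is an ideal of $A^\infty$, and it is dense in $J_V$ because it contains $\mathcal D\cdot(A^\infty\cap J_V)$.

Let $\mathcal I$ be the sum of these ideals as $z$ ranges over $\Omega$. It is dense in $J_\Omega$, and (4.4) holds on it. Apply Lemma 3.3 with $O=O'=\Omega$. The resulting net $(e_i)$ in $\mathcal I$ is an approximate identity for $J_\Omega$, so $\varphi_\pm(e_i)$ tends to the norm of the restriction of $\varphi_\pm$ to $J_\Omega$. The bounded net $(\delta e_i)$ lies in $J_\Omega$ and tends strictly to $0$, so $\varphi_\pm(\delta e_i)\to0$. By (4.4) both restrictions are zero. ∎

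**4.5 Conclusion of the proof of Theorem 1.1.** Suppose that $(1+\delta)A^\infty$ is not dense. This subspace is self-adjoint, so it is annihilated by a non-zero bounded Hermitian functional $\varphi$. Let $K$ be the largest invariant closed ideal contained in the kernel of $\varphi$. Then $A/K\ne0$. By Lemma 4.1, we can apply Lemma 4.3 to the functional and the derivation induced on $A/K$. It shows that $\varphi$ vanishes on a non-zero invariant closed ideal of $A/K$, contradicting the maximality of $K$.

So $(1+\delta)A^\infty$ is dense, and the same holds for $-\delta$. Together with Lemma 4.2, this shows that $\delta$ is a pregenerator.

Finally, let $K$ be any invariant closed ideal. It is of type I, so by Lemma 4.1 and what we have proved, $\delta$ restricts to a pregenerator on $K$. Thus $(s-\delta)K^\infty$ is dense in $K$ for $s\ne0$. The resolvents of $\bar\delta$ therefore carry $K$ into itself, and so does the group. ∎

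## Appendix. Dissipations

The theory in [B] treats dissipations alongside derivations. We show here that Theorem 1.1 has no analogue for them. A dissipation can carry information from arbitrarily small scales to the largest scale in finite time, even though it preserves smoothness. Let $\mathbb T=\mathbb R/\mathbb Z$ act on itself by translation.

**A1. THEOREM.** *There is a linear operator $L:C^\infty(\mathbb T)\to C^\infty(\mathbb T)$ which satisfies the positive maximum principle, with $L1=0$ and $L(|f|^2)\ge2\operatorname{Re}(\bar fLf)$, such that $(1-L)C^\infty(\mathbb T)$ is not dense in $C(\mathbb T)$. In particular, the closure of $L$ does not generate a semigroup.*

*Proof.* Choose a smooth $b:\mathbb R\to[-1,1]$ with $b(x+1)=-b(x)$ and $b=1$ on $[-1/4,1/4]$. For $j\ge1$ set

$$N_j=2^{j^2+10j},\qquad c_j=2^{j+4},\qquad K_j=j+1,\qquad b_j(x)=b(N_jx).$$

We think of $b_j(x)$ as the $j$-th digit of $x$. Let

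$$\Delta_jf(x)=f(x+1/N_j)+f(x-1/N_j)-2f(x),$$

$$P_j=(1+\Delta_j/4)^{K_j},\qquad Q_j=(-\Delta_j/4)^{K_j}.$$

For $|s|\le1$, the operator $P_j+sQ_j$ averages over jumps of size $k/N_j$, $|k|\le K_j$, with probabilities

$$4^{-K_j}\binom{2K_j}{K_j+k}\big(1+s(-1)^k\big).$$

The integer $k$ has mean $0$ and variance $K_j/2$, whatever $s$ is. It is even if $s=1$, and odd if $s=-1$. Define

$$Lf=\sum_{j\ge1}c_j\big(P_jf-f+b_jb_{j+1}Q_jf\big).$$

For every $m$, and every $l\le K_j$, we have

$$\|P_jf-f\|_{C^m}\le K_jN_j^{-2}\|f\|_{C^{m+2}},\qquad\|Q_jf\|_{C^m}\le N_j^{-2l}\|f\|_{C^{m+2l}}.$$

Also $\|b_jb_{j+1}\|_{C^m}\le C_mN_j^{3m}$. Taking $l=2m+1$ for large $j$, we see that the series converges in every $C^m$. Each term is the generator of a jump process, so $L$ has the stated positivity properties.

Let $L_n^\pm$ be the sum of the first $n$ terms, with $b_{n+1}$ replaced by the constant $\pm1$. These are bounded Markov generators, and $L_n^\pm f\to Lf$ uniformly for smooth $f$. So the contractions $R_n^\pm=(1-L_n^\pm)^{-1}$ satisfy $R_n^\pm(1-L)f\to f$. If the range of $1-L$ were dense, it would follow that $R_n^+b_1-R_n^-b_1\to0$. We show instead that

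$$|R_n^\pm b_1(0)\mp1|<1/4\qquad\text{for all }n.$$

Let $Z_t$ be the process with generator $L_n^\pm$, started at $0$. Its jumps of level $j$ occur at the rings of independent Poisson clocks of rate $c_j$. Write $Z_t=\sum_{j\le n}Y_t^j$ modulo $1$, where $Y^j_t\in\mathbb R$ is the sum of the jumps of level $j$. Each $Y^j$ is a martingale, with $\mathbb E(Y_t^j)^2=c_jtK_j/(2N_j^2)$. By Doob's inequality, outside an event of probability at most

$$\sum_{j\ge2}3(j+1)2^{-3j-9}<10^{-3}$$

we have $|Y_t^j|\le1/(8N_{j-1})$ for all $t\le3$ and $2\le j\le n$.

Work on the complement of that event, and let $t\le3$. The levels above $j$ contribute at most $1/4$ in absolute value to $N_jZ_t$, and the levels below $j$ contribute an even integer. Hence

$$b_j(Z_t)=(-1)^{N_jY_t^j}.$$

So the $j$-th digit changes only when the $j$-th clock rings. At a ring, the jump is even if the digits $j$ and $j+1$ agree, and odd if they disagree. In either case digit $j$ becomes equal to digit $j+1$, or to $\pm1$ when $j=n$.

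Let $\tau$ be the time needed for clock $n$ to ring, then clock $n-1$, and so on down to clock $1$. Then $\mathbb E\tau=\sum_{j\le n}1/c_j<1/16$. Outside the exceptional event, $b_1(Z_t)=\pm1$ for $\tau\le t\le3$. Since

$$R_n^\pm b_1(0)=\mathbb E\int_0^\infty e^{-t}b_1(Z_t)\,dt,$$

this number differs from $\pm1$ by at most $2(1/16+e^{-3}+10^{-3})<1/4$.

Finally, $L$ is dissipative. If its closure generated a semigroup, the range of $1-L$ would be dense. ∎
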